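\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem*{maintheorem}{Main Result}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Dom}{\mathcal O}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathcal T}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\vn}[1]{\|#1\|_{\rm vert}}

\begin{document}

\title[Quasi-hydrostatic and non-hydrostatic flows in a deep shell]{The quasi-hydrostatic equations on a deep spherical shell and their non-hydrostatic extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

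\begin{abstract}
We prove global existence and uniqueness of strong solutions, for arbitrarily large data, to the viscous quasi-hydrostatic equations on a spherical shell of any depth. The complete Coriolis force and all metric terms are included. The same result holds if the vertical acceleration is restored on any finite number $N$ of vertical modes. These non-hydrostatic systems have ordinary viscosity and the full nonlinearity in the horizontal momentum balance. As $N\to\infty$, a subsequence of their solutions converges to a weak solution of the three-dimensional Navier--Stokes--Boussinesq equations. The proof uses maximal $L^2$-regularity and a priori bounds in which the vertical average of the velocity is replaced by a vertical resolvent.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the global regularity of geophysical flows which are not in hydrostatic balance. The primitive equations are obtained from the Navier--Stokes equations by two simplifications. The first discards the vertical acceleration. The second treats the fluid as shallow: the distance to the centre of the planet is frozen, and some metric and Coriolis terms are dropped. If only the first simplification is made, one arrives at the \emph{quasi-hydrostatic equations}. They were proposed for the atmosphere by White and Bromley \cite{WB}, and their Boussinesq version is used for the ocean by Marshall, Hill, Perelman and Adcroft \cite{MHPA}. See \cite{WHRS} for the classification of these models.

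Some ocean codes also retain the vertical acceleration, but resolve the resulting pressure much more coarsely in the vertical than the velocity \cite{Shi,RSZR}. We treat the quasi-hydrostatic equations together with a modal version of this procedure.

Let $S$ be the unit sphere, $I=(R_0,R_1)$ with $0<R_0<R_1$, and $\Dom=S\times I$. We identify $(\sigma,r)\in\Dom$ with $x=r\sigma\in\R^3$ and write the velocity as $v+w\sigma$, with $v$ tangent to $S$. The symbols $\nabla$, $\dv$, $\Delta$ denote the covariant derivative, the divergence and the (Hodge) Laplacian on $S$. The vertical modes $(e_j)_{j\ge0}$ are the orthonormal basis of $L^2(I,dr)$ given by
\begin{equation}\label{eq:modes}
-(r^2e_j')'=k_je_j,\qquad e_j'(R_0)=e_j'(R_1)=0,\qquad 0=k_0<k_1<\dots
\end{equation}
Their derivatives $(e_j')_{j\ge1}$ form an orthogonal basis of $L^2(I,r^2dr)$. For an integer $N\ge0$, let $\Pi_N$ be the orthogonal projection of the latter space onto $E_N:=\operatorname{span}\{e_1',\dots,e_N'\}$, so that $\Pi_0=0$. The system under consideration is
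\begin{equation}\label{eq:main}
\begin{cases}
D_tv+r^{-1}wv+2(\Omega\cdot\sigma)\,\sigma\times v+w\gamma+r^{-1}\nabla p=\mathcal F_h+F,\\
\Pi_N(D_t\omega-\mathcal F_r)-r^{-1}|v|^2-\gamma\cdot v+\partial_rp=g\theta,\qquad \omega=\Pi_Nw,\\
r^{-1}\dv v+r^{-2}\partial_r(r^2w)=0,\\
D_t\theta=\kappa\Delta_x\theta+Q,\\
v(0)=v_0,\quad\theta(0)=\theta_0,
\end{cases}
\end{equation}
where $D_t=\partial_t+r^{-1}\nabla_v+w\partial_r$. Here $p$ is the pressure, $\theta$ the temperature, $\Omega\in\R^3$ the rotation vector and $\gamma=2\Omega\times\sigma$. The function $g=g(r)$ describes gravity, $F$ and $Q$ are given sources, and $\Delta_x$ is the Euclidean Laplacian. With horizontal and vertical viscosities $\mu,\nu>0$, the friction is
\begin{equation}\label{eq:friction}
\begin{aligned}
\mathcal F_h&=\mu r^{-2}(\Delta v+2\nabla\omega)+\nu r^{-2}\partial_r(r^2\partial_rv),\\
\mathcal F_r&=\mu r^{-2}(\Delta\omega-2\omega-2\dv v)+\nu r^{-2}\partial_r(r^2\partial_r\omega).
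\end{aligned}
\end{equation}
For $\mu=\nu$ these are the components of $\nu\Delta_x(v+\omega\sigma)$. Each of the two boundary spheres is either no-slip or stress-free:
\begin{equation}\label{eq:bc}
w=0,\qquad\partial_r\theta=0,\qquad\text{and either}\quad v=0\quad\text{or}\quad\partial_r(v/r)=0 .
\end{equation}
For $N=0$, \eqref{eq:main} is the quasi-hydrostatic system. If $\Pi_N$ is replaced by the identity and $\mu=\nu$, it is the rotating Navier--Stokes--Boussinesq system in spherical coordinates. The horizontal velocity is never truncated.

For the \emph{hydrostatic} equations in shallow geometry, Lions, Temam and Wang \cite{LTW} constructed global weak solutions. Global strong solutions for large data were found by Cao and Titi \cite{CT} and by Kobelkov \cite{Ko}, and for no-slip boundaries by Kukavica and Ziane \cite{KZ}. We refer to \cite{GH} for the shallow equations on the sphere, to Hieber and Kashiwabara \cite{HK} for a semigroup approach, and to \cite{Ka} for recent quantitative bounds.

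For the \emph{quasi-hydrostatic} equations, the closest result is due to Lucas, Petcu and Rousseau \cite{LPR}. They prove global strong well-posedness with the complete Coriolis force in flat geometry, where the additional terms are linear and of first order. With \emph{vertical acceleration}, large strong solutions are known in thin domains, under a condition linking the thickness to the size of the data, see e.g.\ \cite{RS,LT}. To our knowledge, global regularity for arbitrary data was open for \eqref{eq:main}, both for $N=0$ and for $N\ge1$. We settle both cases in Theorem~\ref{t:global}, of which the following is a special case.

\begin{maintheorem}[Simplified version]
Let $N\ge0$ and $F=Q=0$. Let $v_0+w_0\sigma\in H^1$ be divergence free, tangent to the boundary and zero on its no-slip part, and let $\theta_0\in L^2$. Then \eqref{eq:main}--\eqref{eq:bc} has a unique global solution with
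\[
(v,\omega)\in C([0,\infty);H^1)\cap L^2_{\rm loc}([0,\infty);H^2),\quad
\theta\in C([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);H^1).
\]
\end{maintheorem}

There is no restriction on $R_1/R_0$, $\Omega$ or $N$. Theorem~\ref{t:limit} shows that these solutions approximate a weak solution of the full equations as $N\to\infty$. Our strong bounds depend on $N$, so they do not give regularity of the limit.

Cao and Titi split the velocity into its vertical average and a remainder on which the pressure does not act. Three features of \eqref{eq:main} obstruct this. The metric term $|v|^2/r$ creates a pressure which is quadratic in $v$ and depends on $r$. For $N\ge1$, the unknown part of the pressure depends on $r$ as well. Finally, the operator $r^{-2}\Delta$ does not commute with vertical averaging, so second derivatives of the remainder enter the pressure and the equation for the average.

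We therefore replace the average by $(1-\eta^2\partial_rr^2\partial_r)^{-1}(rv)$ with a small fixed $\eta$. This resolvent respects the constraints, the horizontal viscosity is coercive against it, and the resulting estimate controls $\nabla w$. We couple this estimate with bounds for $\|v\|_{L^4}$ and $\|\partial_rv\|_{L^2}$. Closing three such estimates simultaneously is the scheme of \cite{HK}, and keeping the pressure in a Lebesgue estimate of the whole velocity goes back to \cite{Ko,KZ}. The strong-weak functional setting, with velocity in $H^1$ and temperature in $L^2$, is taken from Agresti, Hieber, Hussein and Saal \cite{AHHS}.

\subsection*{Overview}
Section~\ref{s:pre} introduces the spaces and rewrites the equations. The results are stated in Section~\ref{s:results}. Section~\ref{s:linear} deals with the linearized problem, and Section~\ref{s:proofs} contains the proofs of local and global existence. The limit $N\to\infty$ is carried out in Section~\ref{s:limit}. Some anisotropic inequalities are collected in the appendix.

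\section{Preliminaries}\label{s:pre}

\subsection{Notation and function spaces}
Integrals without a domain are taken over $\Dom$ with respect to $d\sigma\,dr$. The corresponding Lebesgue norms are $\|\cdot\|_p$, and $\|\cdot\|:=\|\cdot\|_2$. We put $\alpha(r):=r^{-2}$. Except in Section~\ref{s:limit}, constants may depend on $N$.

On tangent fields we have $\Delta=-\nabla^*\nabla-1$. Hence
\[
-\int_S\Delta m\cdot n\,d\sigma=\int_S\langle m,n\rangle_1\,d\sigma,\qquad\langle m,n\rangle_1:=\nabla m:\nabla n+m\cdot n,
\]
and $\|m\|_{H^2(S)}\lesssim\|\Delta m\|_{L^2(S)}$. The operator $\Delta$ commutes with the gradient of scalars and with $\dv$. So does $J_k$, the spectral projection of $-\Delta$ onto the eigenvalues $\le k$.

Let $C_N:=\operatorname{span}\{e_0,\dots,e_N\}$, and let $\LL$ be the space of pairs $U=(m,\omega)$, where $m\in L^2(\Dom)$ is a tangent field and $\omega\in L^2(S;E_N)$. Its scalar product is
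\[
\big((m,\omega),(n,z)\big):=\int(m\cdot n+r^2\omega z).
\]
By Poincar\'e's inequality on $\Dom$, the subspace
\[
G:=\{(\nabla\pi,\partial_r\pi):\pi\in H^1(S;C_N)\}
\]
is closed in $\LL$. We set $H:=G^\perp$ and denote by $\PP$ the orthogonal projection onto $H$. With $m_j:=\int_Ime_j\,dr$, a pair $(m,\omega)$ belongs to $H$ if and only if
\begin{equation}\label{eq:constraint}
\dv m_j=\int_Ir^2\omega e_j'\,dr\qquad\text{for }j=0,\dots,N .
\end{equation}
Finally,
\begin{align*}
V&:=\{U\in H\cap H^1(\Dom): m=0\text{ on the no-slip boundary}\},\\
D&:=\{U\in V\cap H^2(\Dom):\partial_rm=2m/r\text{ on the stress-free boundary}\},
\end{align*}
with the $H^1$- and $H^2$-norms, respectively. We embed $L^2(\Dom)$ into $(H^1(\Dom))^*$ by means of the Euclidean scalar product $\int r^2\theta\zeta$.

\subsection{Reformulation of the equations}
We use the unknowns $m:=rv$ and $W:=r^2w$. Incompressibility and $w(R_0)=0$ mean that
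\[
W=W(m):=-\int_{R_0}^r\dv m\,d\rho .
\]
The case $j=0$ of \eqref{eq:constraint} says that $W(R_1)=0$. Then $\int_IWe_j'\,dr=\dv m_j$, so the remaining cases say that $\omega=\Pi_Nw$. The stress-free condition becomes $\partial_rm=2m/r$. Moreover,
\[
D_t=\partial_t+\alpha\T,\qquad\T:=\nabla_m+W\partial_r,
\]
and $\T$ is skew-symmetric with respect to $d\sigma\,dr$.

The radial equation in \eqref{eq:main} shows that
\[
p=\pi+q(m)+\int_{R_0}^r(\rho^{-1}\gamma\cdot m+g\theta)\,d\rho,\qquad q(m):=\int_{R_0}^r\rho^{-3}|m|^2\,d\rho,
\]
where $\partial_r\pi=-\Pi_N(D_t\omega-\mathcal F_r)$. In particular, $\pi$ takes values in $C_N$. We multiply the horizontal equation by $r$ and use $D_tm=rD_tv+wv$. The two momentum equations then become
\begin{equation}\label{eq:U}
\partial_tU+\mathcal LU+(\nabla\pi,\partial_r\pi)=\big(f_1-B(m),\ \Pi_N(f_2-\alpha\T\omega)\big),\qquad U(t)\in H,
\end{equation}
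where
\begin{align*}
\mathcal LU&:=\big(-\mu\alpha\Delta m-\nu\partial_r^2m,\ -\mu\Pi_N(\alpha\Delta\omega)\big),\qquad B(m):=\alpha\T m+\nabla q(m),\\
f_1&:=rF-2(\Omega\cdot\sigma)\sigma\times m-\frac Wr\gamma+\frac{2\mu}r\nabla\omega-\nabla\int_{R_0}^r(\rho^{-1}\gamma\cdot m+g\theta)\,d\rho,\\
f_2&:=\nu\alpha\,\partial_r(r^2\partial_r\omega)-2\mu\alpha(\omega+r^{-1}\dv m).
\end{align*}
Since $E_N$ is a finite-dimensional space of smooth functions,
\begin{equation}\label{eq:lower}
\|f_1\|+\|f_2\|\lesssim\|U\|_V+\|\theta\|_{H^1}+\|F\| .
\end{equation}
The temperature equation is understood weakly: for all $\zeta\in H^1(\Dom)$,
\begin{equation}\label{eq:theta}
\langle\partial_t\theta,\zeta\rangle+\kappa\int r^2\nabla_x\theta\cdot\nabla_x\zeta=\int\theta\,\T\zeta+\langle Q,\zeta\rangle .
\end{equation}

\section{Local and global existence}\label{s:results}

\subsection{Main assumptions and definitions}
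We set
\[
X_0:=H\times(H^1(\Dom))^*,\qquad X_{1/2}:=V\times L^2(\Dom),\qquad X_1:=D\times H^1(\Dom).
\]

\begin{assumption}\label{ass}
Let $N\ge0$, $0<R_0<R_1$, $\mu,\nu,\kappa>0$, $\Omega\in\R^3$ and $g\in L^\infty(I)$. For every $T<\infty$, let $F\in L^2(0,T;L^2(\Dom))$ be a tangent field and let $Q\in L^2(0,T;(H^1(\Dom))^*)$.
\end{assumption}

\begin{definition}
A pair $Z=(U,\theta)$ is a strong-weak solution on $[0,T_*)$ with initial value $Z_0$ if
\[
Z\in H^1(0,T;X_0)\cap L^2(0,T;X_1)\cap C([0,T];X_{1/2})\qquad\text{for all }T<T_*,
\]
if $Z(0)=Z_0$, and if \eqref{eq:U} and \eqref{eq:theta} hold for almost every $t$, with some $\pi(t)\in H^1(S;C_N)$.
\end{definition}

We measure solutions by
\[
\|Z\|_T:=\sup_{0\le t<T}\|Z(t)\|_{X_{1/2}}+\|Z\|_{L^2(0,T;X_1)} .
\]

\subsection{Statement of the main results}

\begin{theorem}[Local existence]\label{t:local}
Under Assumption~\ref{ass}, each $Z_0\in X_{1/2}$ determines a unique strong-weak solution on a maximal interval $[0,T_*)$, where $T_*>0$. If $T_*<\infty$, then $\|Z\|_{T_*}=\infty$.
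\end{theorem}

\begin{theorem}[Global existence]\label{t:global}
Under Assumption~\ref{ass}, $T_*=\infty$ for every $Z_0\in X_{1/2}$. For each $T<\infty$, the map $Z_0\mapsto Z$ is Lipschitz continuous on bounded subsets of $X_{1/2}$ with respect to $\|\cdot\|_T$.
\end{theorem}

\begin{remark}
The proofs use only that $f_1,f_2$ are linear in $(U,\theta,F)$ and satisfy \eqref{eq:lower}. Both theorems therefore remain true if terms of order at most one with bounded coefficients are added to \eqref{eq:friction}. For instance, the Hodge Laplacian may be replaced by the Bochner Laplacian, or by the divergence of twice the trace-free horizontal strain.
\end{remark}

\section{$L^2$-estimates for the linearized problem}\label{s:linear}

For $U=(m,\omega)$ and $U'=(n,z)$ in $V$, define
\begin{align*}
\fb(m,n)&:=\int\partial_rm\cdot\partial_rn-\Big[\frac2r\int_Sm\cdot n\,d\sigma\Big]_{r=R_0}^{r=R_1},\\
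\fa(U,U')&:=\mu\int\alpha\langle m,n\rangle_1+\nu\,\fb(m,n)+\mu\int\nabla\omega\cdot\nabla z .
\end{align*}
Then $(\mathcal LU,U')=\fa(U,U')$ for $U\in D$. The trace inequality \eqref{eq:A1} gives
\begin{equation}\label{eq:b}
\fb(m,m)\ge\tfrac12\|\partial_rm\|^2-C\|m\|^2 .
\end{equation}
We may thus fix $\lambda>0$ such that the symmetric form $\fa_\lambda:=\fa+\lambda(\cdot,\cdot)$ is coercive on $V$.

\begin{lemma}\label{l:A}
The space $V$ is dense in $H$. The self-adjoint operator $A$ on $H$ associated with $\fa_\lambda$ has domain $D$, and
\[
AU=\PP\mathcal LU+\lambda U,\qquad\|U\|_{H^2}\lesssim\|AU\|\qquad\text{for }U\in D .
\]
\end{lemma}

\begin{proof}
Choose $\beta_0,\dots,\beta_N\in C_c^\infty(I)$ with $\int_I\beta_ie_j\,dr=\delta_{ij}$.

\emph{Step 1: Density.} The projections $J_k$ preserve $H$ and converge strongly to the identity. It therefore suffices to approximate $U=J_kU\in H$. Take smooth fields $m^l=J_km^l$, compactly supported in $r$, with $m^l\to m$ in $L^2$. The pairs $\big(m^l+\sum_{j\le N}(m_j-m^l_j)\beta_j,\ \omega\big)$ satisfy \eqref{eq:constraint}, belong to $V$ and converge to $U$.

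\emph{Step 2: Horizontal regularity.} Let $AU=h=(h_1,h_2)$ and put $U_k:=(1-\Delta)^{1/2}J_kU$. Testing with $(1-\Delta)J_kU\in V$ gives
\[
\|U_k\|_V^2\lesssim\fa_\lambda(U_k,U_k)=(h,(1-\Delta)^{1/2}U_k)\lesssim\|h\|\,\|U_k\|_V .
\]
Letting $k\to\infty$, we find $\|\nabla^2U\|+\|\nabla\partial_rU\|\lesssim\|h\|$. Also $\|\partial_r^2\omega\|\lesssim\|\omega\|$.

\emph{Step 3: Vertical regularity.} Let $n\in H^1(\Dom)$ be a tangent field vanishing on the no-slip boundary, and put $\tilde n:=n-\sum_{j\le N}n_j\beta_j$. Then $(\tilde n,0)\in V$. Testing with this pair yields
\[
\nu\,\fb(m,n)=\int(h_1-\lambda m+\mu\alpha\Delta m)\cdot\tilde n+\nu\sum_{j\le N}\int\partial_rm\cdot n_j\beta_j' .
\]
Thus $|\fb(m,n)|\lesssim\|h\|\,\|n\|$. Compactly supported $n$ show that $\|\partial_r^2m\|\lesssim\|h\|$. General $n$ then show that $\partial_rm=2m/r$ on the stress-free boundary. Hence $U\in D$. The converse inclusion and the formula for $A$ follow from $(\mathcal LU,U')=\fa(U,U')$ and Step 1.
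\end{proof}

We apply $\PP$ to \eqref{eq:U} and write the resulting equation, together with \eqref{eq:theta}, as
\begin{equation}\label{eq:abstract}
\partial_tZ+\mathcal AZ=\mathcal B(Z,Z)+\big(\PP(rF,0),Q\big).
\end{equation}
Here $\mathcal A\colon X_1\to X_0$ contains all linear terms, and the bilinear map $\mathcal B$ contains $B(m)$ and the transport of $\omega$ and $\theta$.

\begin{proposition}[Maximal $L^2$-regularity]\label{p:MR}
Let $T\le1$, $Z_0\in X_{1/2}$ and $h\in L^2(0,T;X_0)$. The problem $\partial_tZ+\mathcal AZ=h$, $Z(0)=Z_0$, has a unique solution in $H^1(0,T;X_0)\cap L^2(0,T;X_1)$. It belongs to $C([0,T];X_{1/2})$, and, uniformly in $T$,
\[
\|Z\|_T\lesssim\|Z_0\|_{X_{1/2}}+\|h\|_{L^2(0,T;X_0)} .
\]
\end{proposition}

\begin{proof}
By the spectral theorem, a self-adjoint operator which is bounded below has maximal $L^2$-regularity, and its trace space is its form domain. The linear equation for $\theta$ does not involve $U$. We solve it first, using the Neumann Laplacian on $(H^1)^*$, whose domain is $H^1$ and whose form domain is $L^2$.

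By \eqref{eq:lower} and Lemma~\ref{l:A}, the remaining equation has the form $\partial_tU+AU=\mathcal RU+\tilde h$. Here $\mathcal R\colon V\to H$ is bounded and $\tilde h\in L^2(0,T;H)$ is known. Since $\|\mathcal RU\|_{L^2(0,\tau;H)}\lesssim\tau^{1/2}\sup_t\|U\|_V$, this equation is solved by contraction on successive intervals of fixed length.
\end{proof}

\section{Proof of the main results}\label{s:proofs}

\subsection{Proof of Theorem~\ref{t:local}}
Put $|Z|_*:=\|Z\|_{X_{1/2}}^{1/2}\|Z\|_{X_1}^{1/2}$. We claim that
\begin{equation}\label{eq:bilinear}
\|\mathcal B(Z,Z')\|_{X_0}\lesssim|Z|_*|Z'|_* .
\end{equation}
The argument is that of \cite{HK,AHHS}. By Sobolev's embedding and \eqref{eq:A3},
\[
\big\||m||f|\big\|+\|W(m)f\|\lesssim\|m\|_{H^1}^{1/2}\|m\|_{H^2}^{1/2}\|f\|^{1/2}\|f\|_{H^1}^{1/2}.
\]
We apply this with $f$ equal to a first derivative of $m'$ or $\omega'$, and with $f=\theta'$. The metric term is covered as well, since
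\[
\Big\|\nabla\int_{R_0}^r\rho^{-3}m\cdot m'\,d\rho\Big\|\lesssim\big\||m||\nabla m'|\big\|+\big\||m'||\nabla m|\big\| .
\]
This proves \eqref{eq:bilinear}.

Let $Z^0$ be the solution of \eqref{eq:abstract} with $\mathcal B$ omitted and initial value $Z_0$. We look for $Z=Z^0+Y$ with $Y(0)=0$. The $L^4(0,T)$-norm of $|Y|_*$ is at most $\|Y\|_T$, and that of $|Z^0|_*$ tends to zero with $T$. By Proposition~\ref{p:MR} and \eqref{eq:bilinear}, the equation for $Y$ is a contraction on a small ball for $\|\cdot\|_T$ if $T$ is small. The pressure is recovered by applying $1-\PP$ to \eqref{eq:U}.

For two solutions and $T\le1$, the same estimates give
\begin{equation}\label{eq:diff}
\|Z-Z'\|_T\lesssim\|Z(0)-Z'(0)\|_{X_{1/2}}+\big\||Z|_*+|Z'|_*\big\|_{L^4(0,T)}\|Z-Z'\|_T .
\end{equation}
Using this on successive short intervals proves uniqueness.

Finally, let $T_*<\infty$ and $\|Z\|_{T_*}<\infty$. By \eqref{eq:bilinear}, the right side of \eqref{eq:abstract} lies in $L^2(0,T_*;X_0)$. By Proposition~\ref{p:MR}, $Z(t)$ converges in $X_{1/2}$ as $t\to T_*$. The solution can then be continued, which contradicts maximality.\qed

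\subsection{Proof of Theorem~\ref{t:global}}
The theorem rests on the following bound.

\begin{proposition}[A priori estimate]\label{p:apriori}
Let $T<\infty$ and let $Z$ be the solution from Theorem~\ref{t:local}. Then $\|Z\|_{T\wedge T_*}\le C$, where $C$ depends only on $T$, the parameters of the system, and upper bounds for $\|Z_0\|_{X_{1/2}}$, $\|F\|_{L^2(0,T;L^2)}$ and $\|Q\|_{L^2(0,T;(H^1)^*)}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:global}]
Proposition~\ref{p:apriori} and Theorem~\ref{t:local} exclude $T_*<\infty$. For two initial values in a bounded set, we can split $[0,T]$ into a bounded number of intervals on which the last term of \eqref{eq:diff} can be absorbed. This gives the Lipschitz estimate.
\end{proof}

For the rest of this section, $t\in[0,T\wedge T_*)$, and constants may depend on the quantities listed in Proposition~\ref{p:apriori}.

\subsubsection{An $L^2$-energy estimate}

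\begin{lemma}\label{l:energy}
Let $\psi:=1+\|U\|_V^2+\|f_1\|^2+\|f_2\|^2$. Then
\[
\sup_t\big(\|U\|^2+\|\theta\|^2\big)+\int_0^{T\wedge T_*}\big(\psi+\|\theta\|_{H^1}^2\big)\,dt\le C .
\]
\end{lemma}

\begin{proof}
Since $\int\theta\,\T\theta=0$, the bounds for $\theta$ follow from \eqref{eq:theta} with $\zeta=\theta$. Next, $\alpha'=-2r^{-3}$ and $\partial_rW=-\dv m$ give
\[
\int\alpha\T m\cdot m=\int r^{-3}W|m|^2,\qquad\int\nabla q(m)\cdot m=\int q(m)\,\partial_rW=-\int r^{-3}W|m|^2 .
\]
Hence $\int B(m)\cdot m=0$. Also $\int r^2\Pi_N(\alpha\T\omega)\,\omega=\int\omega\,\T\omega=0$. Pairing \eqref{eq:U} with $U$ therefore yields
\[
\frac12\frac d{dt}(U,U)+\fa(U,U)\lesssim(\|f_1\|+\|f_2\|)\|U\| .
\]
We conclude by \eqref{eq:lower}, the coercivity of $\fa_\lambda$ and Gronwall's lemma.
\end{proof}

\subsubsection{Higher order estimates and proof of Proposition~\ref{p:apriori}}
For $\eta\in(0,\frac12]$ let $\lambda_j:=(1+\eta^2k_j)^{-1}$. Define $\Lambda\colon E_N\to E_N$ by $\Lambda e_j'=\lambda_je_j'$, and put
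\[
KU:=(\varphi,\Lambda\omega),\qquad\varphi:=\sum_{j\ge0}\lambda_jm_je_j .
\]
By \eqref{eq:modes},
\begin{equation}\label{eq:resolvent}
m=\varphi-\eta^2\partial_r(r^2\partial_r\varphi),\qquad\partial_r\varphi=0\quad\text{for }r\in\{R_0,R_1\}.
\end{equation}
The operator $K$ is bounded, self-adjoint and nonnegative on $\LL$, and it commutes with $\Delta$. It preserves $H$, because it multiplies both sides of \eqref{eq:constraint} by $\lambda_j$. Since $\Lambda$ tends to the identity as $\eta\to0$, we can fix $\eta$ so that
\begin{equation}\label{eq:eta}
\int_Iz\,\Lambda z\,dr\ge\frac12\int_Iz^2\,dr\qquad\text{for all }z\in E_N .
\end{equation}
Writing $\vn\chi:=\|\chi\|+\|\partial_r\chi\|$, we define
\begin{align*}
\mathcal X_1&:=(-\Delta U,KU),&Y_1&:=\vn{\Delta\varphi}^2+\|\Delta\omega\|^2,\\
\mathcal X_2&:=\int r^2|m|^4,&Y_2&:=\int|m|^2\big(|\nabla m|^2+|\partial_rm|^2\big),\\
\mathcal X_3&:=\fb(m,m)+C_*,&Y_3&:=\|\nabla\partial_rm\|^2+\|\partial_r^2m\|^2 .
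\end{align*}
By \eqref{eq:b} and Lemma~\ref{l:energy}, the constant $C_*$ can be chosen so that $\mathcal X_3\ge\frac12\|\partial_rm\|^2$. Note also that $\mathcal X_1\gtrsim\|\nabla\omega\|^2$. We set $\mathcal X:=1+\sum_i\mathcal X_i$ and $Y:=\sum_iY_i$.

\begin{lemma}[An intermediate estimate]\label{l:inter}
We have $\displaystyle\sup_t\mathcal X+\int_0^{T\wedge T_*}Y\,dt\le C$.
\end{lemma}

\begin{proof}
On compact subintervals of $[0,T_*)$, we have $\partial_tU\in L^2(L^2)$, $U\in L^2(D)$ and $m\in L^\infty(L^6)$. Hence the $\mathcal X_i$ are absolutely continuous, with
\[
\mathcal X_1'=2(\partial_tU,-\Delta KU),\quad\mathcal X_2'=4\int r^2|m|^2m\cdot\partial_tm,\quad\mathcal X_3'=-2\int\partial_tm\cdot\partial_r^2m .
\]
The first component of \eqref{eq:U} is the following identity in $L^2(\Dom)$:
\begin{equation}\label{eq:m}
\partial_tm-\mu\alpha\Delta m-\nu\partial_r^2m+\alpha\T m+\nabla q(m)+\nabla\pi=f_1 .
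\end{equation}

\emph{Step 1: Bounds against vertically regular fields.} Put
\[
R^2:=Y_2+\psi+(\psi Y_3)^{1/2}+(\psi\mathcal XY_1)^{1/2}.
\]
By Young's inequality, for every $\varepsilon>0$,
\begin{equation}\label{eq:R}
R^2\le Y_2+\varepsilon Y+C_\varepsilon\psi\mathcal X .
\end{equation}
We claim that, for every tangent field $\chi$ with $\vn\chi<\infty$,
\begin{align}
\Big|\int\alpha\Delta m\cdot\chi\Big|&\lesssim Y_1^{1/2}\vn\chi,\label{eq:weak1}\\
\Big|\int\partial_r^2m\cdot\chi\Big|+\Big|\int B(m)\cdot\chi\Big|&\lesssim R\,\vn\chi,\qquad\text{and}\qquad\|\T\omega\|\lesssim R .\label{eq:weak2}
\end{align}
For \eqref{eq:weak1}, apply $\Delta$ to \eqref{eq:resolvent} and integrate by parts in $r$. For the first term of \eqref{eq:weak2}, integrate by parts in $r$ and use \eqref{eq:A1} for $\chi$ and for $\partial_rm$. The latter gives
\[
\sup_r\|\partial_rm\|_{L^2(S)}^2\lesssim\psi+(\psi Y_3)^{1/2}.
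\]

To treat the nonlinear terms, we integrate \eqref{eq:resolvent} in $r$ and obtain
\[
W=\eta^2r^2\partial_r\dv\varphi-\int_{R_0}^r\dv\varphi\,d\rho .
\]
Therefore $\|\nabla W\|^2\lesssim Y_1$, and \eqref{eq:A4} yields
\begin{equation}\label{eq:W4}
\|W\|_4^2\lesssim(\psi Y_1)^{1/2}.
\end{equation}
We have $\|\nabla_mm\|+\|\nabla q(m)\|\lesssim Y_2^{1/2}$. Since $W$ vanishes on the boundary, the remaining part of $B(m)$ satisfies
\[
\Big|\int\alpha W\partial_rm\cdot\chi\Big|=\Big|\int\alpha(\dv m)\,m\cdot\chi-\int Wm\cdot\partial_r(\alpha\chi)\Big|\lesssim\big(Y_2^{1/2}+\|W\|_4\|m\|_4\big)\vn\chi .
\]
By \eqref{eq:W4} and $\|m\|_4^2\lesssim\mathcal X^{1/2}$, the right side is at most $CR\,\vn\chi$.

Finally, $\omega$ takes values in $E_N$, so Ladyzhenskaya's inequality on $S$ and Lemma~\ref{l:energy} give
\[
\|\nabla\omega\|_4^2\lesssim\|\nabla\omega\|\,\|\Delta\omega\|\le(\psi Y_1)^{1/2},\qquad\|\partial_r\omega\|_4^2\lesssim\|\omega\|\big(\|\omega\|+\|\nabla\omega\|\big)\lesssim\mathcal X^{1/2}.
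\]
Hence $\|\T\omega\|\le\|m\|_4\|\nabla\omega\|_4+\|W\|_4\|\partial_r\omega\|_4\lesssim R$.

\emph{Step 2: Estimate for the resolvent.} The pair $-\Delta KU$ belongs to $H$, being the limit of $-\Delta J_kKU\in H$. When we pair \eqref{eq:U} with it, the pressure drops out. With $\chi:=\Delta\varphi$ we get
\begin{multline*}
\frac12\mathcal X_1'+\mu\int\alpha\Delta m\cdot\chi+\mu\int\Delta\omega\,\Lambda\Delta\omega\\
=\int\big(B(m)-f_1-\nu\partial_r^2m\big)\cdot\chi+\int(\T\omega-r^2f_2)\,\Lambda\Delta\omega .
\end{multline*}
By \eqref{eq:resolvent},
\begin{align*}
\int\alpha\Delta m\cdot\chi&=\int\Big(r^{-2}|\chi|^2+\eta^2|\partial_r\chi|^2-2\eta^2r^{-1}\chi\cdot\partial_r\chi\Big)\\
&\ge(1-\eta)\int\Big(r^{-2}|\chi|^2+\eta^2|\partial_r\chi|^2\Big).
\end{align*}
Together with \eqref{eq:eta}, this bounds the two viscous terms on the left from below by $cY_1$. By \eqref{eq:weak2}, the right side is at most $CRY_1^{1/2}$. Consequently,
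\begin{equation}\label{eq:X1}
\mathcal X_1'+cY_1\le CR^2 .
\end{equation}

\emph{Step 3: Estimate for the pressure.} Since $\pi$ takes values in $C_N$,
\begin{equation}\label{eq:finite}
\vn{\nabla\pi}+\big\|\sup_r|\nabla\pi|\big\|_{L^2(S)}\lesssim\|\nabla\pi\| .
\end{equation}
We pair \eqref{eq:U} with $(\nabla\pi,\partial_r\pi)$, which is orthogonal to $\partial_tU\in H$. Using \eqref{eq:weak1} and \eqref{eq:weak2} with $\chi=\nabla\pi$, we find
\[
\|\nabla\pi\|^2+\|\partial_r\pi\|^2\lesssim(Y_1^{1/2}+R)\big(\|\nabla\pi\|+\|\partial_r\pi\|\big).
\]
Hence
\begin{equation}\label{eq:pressure}
\|\nabla\pi\|^2\lesssim Y_1+R^2 .
\end{equation}

\emph{Step 4: An $L^4$-estimate.} We multiply \eqref{eq:m} by $r^2|m|^2m$ and integrate. As $r^2\alpha=1$, the transport term vanishes. The horizontal viscosity contributes at least $\mu\int|m|^2|\nabla m|^2$.

Integrating the vertical viscosity by parts gives at least $\nu R_0^2\int|m|^2|\partial_rm|^2$, up to an error caused by the weight $r^2$ and by the stress-free boundary, where $\partial_rm=2m/r$. This error is bounded by a multiple of
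\[
\int|m|^3|\partial_rm|+\sup_r\int_S|m|^4\,d\sigma\lesssim\mathcal X_2+(\mathcal X_2Y_2)^{1/2}.
\]

For the two pressure terms, note that $\sup_r|\nabla q(m)|\lesssim\int_I|m||\nabla m|\,dr$. By \eqref{eq:finite} and \eqref{eq:A5},
\begin{align*}
\int\big(|\nabla\pi|+|\nabla q(m)|\big)|m|^3&\lesssim\big(\|\nabla\pi\|+Y_2^{1/2}\big)\Big\|\int_I|m|^3\,dr\Big\|_{L^2(S)}\\
&\lesssim\big(\|\nabla\pi\|+Y_2^{1/2}\big)(\psi\mathcal X_2)^{1/2}.
\end{align*}
Lastly, the inequality $\|f\|_3\lesssim\|f\|^{1/2}\|f\|_{H^1}^{1/2}$ with $f=|m|^2$ gives
\[
\int|f_1||m|^3\le\|f_1\|\,\big\||m|^2\big\|_3^{3/2}\lesssim\psi^{1/2}\mathcal X_2^{3/8}(\mathcal X_2+Y_2)^{3/8}.
\]
We now use Young's inequality and $\psi^{4/5}\mathcal X_2^{3/5}\le\psi\mathcal X$. For every $\delta>0$ we obtain
\begin{equation}\label{eq:X2}
\mathcal X_2'+cY_2\le\delta\|\nabla\pi\|^2+C_\delta\psi\mathcal X,
\end{equation}
with $c$ independent of $\delta$.

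\emph{Step 5: Estimate for the vertical derivative.} We multiply \eqref{eq:m} by $-\partial_r^2m$ and integrate. For the horizontal viscosity we use
\[
\int\alpha\Delta m\cdot\partial_r^2m=\int\alpha\langle\partial_rm,\partial_rm\rangle_1+\int\alpha'\langle m,\partial_rm\rangle_1-\Big[\frac{2\alpha}r\int_S\langle m,m\rangle_1\,d\sigma\Big]_{r=R_0}^{r=R_1}.
\]
This identity holds for $J_km$ under either boundary condition, and it follows for $m$ by letting $k\to\infty$. By \eqref{eq:A1}, its right side is at least $c\|\nabla\partial_rm\|^2-C\psi$.

For the vertical transport, two integrations by parts give
\begin{align*}
\int\alpha W\partial_rm\cdot\partial_r^2m&=\frac12\int(\alpha\dv m-\alpha'W)|\partial_rm|^2\\
&=-\int\alpha\,\nabla_m(\partial_rm)\cdot\partial_rm-\frac12\int\alpha'W|\partial_rm|^2 .
\end{align*}
The first term is bounded by $C(Y_2Y_3)^{1/2}$. For the second, we use $\sup_r\|W\|_{L^2(S)}\lesssim\psi^{1/2}$ and \eqref{eq:A2}, which bound it by $C(\psi\mathcal X)^{1/2}(\mathcal X+Y_3)^{1/2}$. The remaining terms satisfy
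\[
\|\alpha\nabla_mm+\nabla q(m)+\nabla\pi-f_1\|^2\lesssim Y_2+\|\nabla\pi\|^2+\psi .
\]
Young's inequality now yields
\begin{equation}\label{eq:X3}
\mathcal X_3'+cY_3\le C\big(Y_2+\|\nabla\pi\|^2+\psi\mathcal X\big).
\end{equation}

\emph{Step 6: Conclusion.} We insert \eqref{eq:R} and \eqref{eq:pressure} into \eqref{eq:X1}, \eqref{eq:X2} and \eqref{eq:X3}. This gives constants $c,C_0>0$ such that, for every $\varepsilon>0$,
\begin{align*}
\mathcal X_2'+cY_2&\le\varepsilon Y+C_\varepsilon\psi\mathcal X,\\
\mathcal X_1'+cY_1&\le C_0Y_2+\varepsilon Y+C_\varepsilon\psi\mathcal X,\\
\mathcal X_3'+cY_3&\le C_0(Y_1+Y_2)+\varepsilon Y+C_\varepsilon\psi\mathcal X .
\end{align*}
Let $M:=1+2C_0/c$, so that $cM-C_0\ge c$ and $cM^2-C_0M-C_0\ge c$. Choose $\varepsilon$ with $(1+M+M^2)\varepsilon=c/2$. Then $\widetilde{\mathcal X}:=1+\mathcal X_3+M\mathcal X_1+M^2\mathcal X_2$ satisfies
\[
\widetilde{\mathcal X}'+\frac c2Y\le C\psi\widetilde{\mathcal X}.
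\]
Since $\widetilde{\mathcal X}(0)\lesssim1+\|U(0)\|_V^4$, the claim follows from Gronwall's lemma and Lemma~\ref{l:energy}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:apriori}]
The temperature is controlled by Lemma~\ref{l:energy}. For the velocity, we pair \eqref{eq:U} with $AU\in H$. By Lemma~\ref{l:A} and \eqref{eq:weak2},
\[
\frac d{dt}\fa_\lambda(U,U)+(AU,AU)\lesssim\|W\partial_rm\|^2+R^2 .
\]
By \eqref{eq:R} and Lemma~\ref{l:inter}, the time integral of $R^2$ is bounded, and $\sup_t\|\partial_rm\|\le C$. Hence \eqref{eq:A3} gives
\[
\|W\partial_rm\|^2\lesssim\|U\|_V\|AU\|(1+Y_3)^{1/2}.
\]
After absorbing $\|AU\|$, we arrive at
\[
\frac d{dt}\fa_\lambda(U,U)+c\|U\|_{H^2}^2\le C(1+Y_3)\,\fa_\lambda(U,U)+CR^2 .
\]
The time integral of $Y_3$ is bounded by Lemma~\ref{l:inter}, so Gronwall's lemma completes the proof.
\end{proof}

\section{The limit of infinitely many modes}\label{s:limit}

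In this section constants do not depend on $N$. By the \emph{full system} we mean \eqref{eq:main}--\eqref{eq:bc} with $\Pi_N$ replaced by the identity, so that $\omega=w$.

A \emph{test pair} is a smooth pair $\Phi=(n,z)$ such that $\dv n+\partial_r(r^2z)=0$, $z=0$ on the boundary, and $n=0$ on its no-slip part. In other words, $n/r+z\sigma$ is an admissible divergence-free field. In the variables of Section~\ref{s:pre}, the usual weak form of the momentum equations of the full system is
\begin{equation}\label{eq:weakform}
\begin{aligned}
\frac d{dt}(U,\Phi)+\fa(U,\Phi)&+\nu\int r^2\partial_r\omega\,\partial_rz=\int\big(m\cdot\T(\alpha n)+q(m)\dv n+\omega\,\T z\big)\\
&+\int\big(f_1\cdot n-2\mu(\omega+r^{-1}\dv m)z\big)
\end{aligned}
\end{equation}
for all test pairs. A \emph{weak solution} is a weakly continuous pair $(U,\theta)\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$ which attains the initial data and satisfies incompressibility, the Dirichlet conditions in \eqref{eq:bc}, \eqref{eq:weakform}, and \eqref{eq:theta} for smooth $\zeta$.

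\begin{theorem}\label{t:limit}
Let Assumption~\ref{ass} hold and let $v_0,w_0,\theta_0$ be as in the Main Result. Let $(U^N,\theta^N)$ be the global solution with $N$ modes and initial value $((rv_0,\Pi_Nw_0),\theta_0)$. For each $T<\infty$, a subsequence converges strongly in $L^2((0,T)\times\Dom)$ to a weak solution of the full system.
\end{theorem}

\begin{proof}
\emph{Step 1: Uniform bounds.} We repeat the proof of Lemma~\ref{l:energy}, but move the first term of $f_2$ to the left side. There it contributes $\nu\int r^2|\partial_r\omega^N|^2$. The other terms satisfy \eqref{eq:lower} uniformly in $N$. Hence $(U^N,\theta^N)$ is bounded in $L^\infty(L^2)\cap L^2(H^1)$, and $W^N$ is bounded in $L^2(0,T;L^2(S;H^1(I)))$.

\emph{Step 2: Test functions.} The functions $s_j:=r^2e_j'$ solve $-s_j''=k_jr^{-2}s_j$ with Dirichlet conditions. They form an orthogonal basis of both $L^2(I,r^{-2}dr)$ and $H^1_0(I)$. Therefore $\Pi_N$ converges strongly to the identity on $H^1_0(I)$, and $\Pi_Nz\to z$ in $C^1(S;H^1(I))$ for each test pair $\Phi=(n,z)$.

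The pair $\Phi^N:=(n,\Pi_Nz)$ satisfies \eqref{eq:constraint}. Thus $U^N$ satisfies \eqref{eq:weakform} with $\Phi^N$ in place of $\Phi$, and $(U^N,\Phi^N)=(U^N,\Phi)$.

\emph{Step 3: Compactness.} By Steps 1 and 2, $\frac d{dt}(U^N,\Phi)$ is bounded in $L^2(0,T)$ for each test pair. Moreover, $(U^N,(\nabla\pi,\partial_r\pi))=0$ whenever $\pi\in H^1(S;C_{N_0})$ and $N\ge N_0$. By the Helmholtz decomposition, test pairs and these gradients span a dense subspace of $L^2$.

Along a subsequence, $U^N(t)$ therefore converges weakly in $L^2$, uniformly in $t$, to a pair $U(t)=(m,\omega)$ which is orthogonal to all gradients. In particular $r^2\omega=W(m)$. The bound in $L^2(H^1)$ and Friedrichs' lemma make the convergence strong in $L^2(L^2)$. The same reasoning, based on \eqref{eq:theta}, applies to $\theta^N$.

Each nonlinear term in \eqref{eq:weakform} and \eqref{eq:theta} is a product of two strongly convergent factors, or of one such factor and the weakly convergent $W^N$. The bound for $W^N$ in Step 1 and the convergence of $\Pi_Nz$ in Step 2 allow us to pass to the limit.
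\end{proof}

\appendix

\section{Anisotropic inequalities}

Inequalities of the following type are standard in the theory of the primitive equations, cf.\ \cite{CT,KZ,HK}.

\begin{lemma}
Let $m\in H^2(\Dom)$ be a tangent field and $W=W(m)$. Whenever the right sides are finite,
\begin{align}
\sup_r\|f\|_{L^2(S)}^2&\lesssim\|f\|\big(\|f\|+\|\partial_rf\|\big),\label{eq:A1}\\
\int_I\|f\|_{L^4(S)}^2\,dr&\lesssim\|f\|\big(\|f\|+\|\nabla f\|\big),\label{eq:A2}\\
\|Wf\|^2&\lesssim\|m\|_{H^1}\|m\|_{H^2}\|f\|\big(\|f\|+\|\nabla f\|\big),\label{eq:A3}\\
\|W\|_4^2&\lesssim\|\nabla m\|\,\|\nabla W\|,\label{eq:A4}\\
\Big\|\int_I|m|^3\,dr\Big\|_{L^2(S)}&\lesssim\|m\|_4^2\,\|m\|_{H^1}.\label{eq:A5}
\end{align}
\end{lemma}

\begin{proof}
The fundamental theorem of calculus, applied to $r\mapsto\|f\|_{L^2(S)}^2$, gives \eqref{eq:A1}. Integrating Ladyzhenskaya's inequality $\|f\|_{L^4(S)}^2\lesssim\|f\|_{L^2(S)}\|f\|_{H^1(S)}$ over $I$ gives \eqref{eq:A2}.

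For \eqref{eq:A3}, we use
\[
\|Wf\|^2\le\sup_r\|W\|_{L^4(S)}^2\int_I\|f\|_{L^4(S)}^2\,dr,\qquad\sup_r\|W\|_{L^4(S)}^2\lesssim\int_I\|\dv m\|_{L^4(S)}^2\,dr,
\]
and apply \eqref{eq:A2} twice.

The function $W(\cdot,r)$ has mean zero on $S$. Hence $\|W\|_4^4\lesssim\sup_r\|W\|_{L^2(S)}^2\|\nabla W\|^2$, and \eqref{eq:A4} follows from $\sup_r\|W\|_{L^2(S)}\lesssim\|\nabla m\|$.

Finally, the embedding $W^{1,1}(S)\hookrightarrow L^2(S)$ bounds the left side of \eqref{eq:A5} by $C\int|m|^2(|m|+|\nabla m|)$. The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHHS} A.~Agresti, M.~Hieber, A.~Hussein and M.~Saal, \emph{The stochastic primitive equations with transport noise and turbulent pressure}, Stoch. Partial Differ. Equ. Anal. Comput. 12 (2024), 53--133.

\bibitem{CT} C.~Cao and E.S.~Titi, \emph{Global well-posedness of the three-dimensional viscous primitive equations of large scale ocean and atmosphere dynamics}, Ann. of Math. 166 (2007), 245--267.

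\bibitem{GH} B.~Guo and D.~Huang, \emph{Existence of the universal attractor for the 3-D viscous primitive equations of large-scale moist atmosphere}, J. Differential Equations 251 (2011), 457--491.

\bibitem{HK} M.~Hieber and T.~Kashiwabara, \emph{Global strong well-posedness of the three dimensional primitive equations in $L^p$-spaces}, Arch. Ration. Mech. Anal. 221 (2016), 1077--1115.

\bibitem{Ka} T.~Kashiwabara, \emph{Single exponential $H^1$-upper bounds for the primitive equations}, arXiv:2601.09183.

\bibitem{Ko} G.M.~Kobelkov, \emph{Existence of a solution ``in the large'' for ocean dynamics equations}, J. Math. Fluid Mech. 9 (2007), 588--610.

\bibitem{KZ} I.~Kukavica and M.~Ziane, \emph{On the regularity of the primitive equations of the ocean}, Nonlinearity 20 (2007), 2739--2753.

\bibitem{LT} J.~Li and E.S.~Titi, \emph{The primitive equations as the small aspect ratio limit of the Navier--Stokes equations: rigorous justification of the hydrostatic approximation}, J. Math. Pures Appl. 124 (2019), 30--58.

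\bibitem{LTW} J.-L.~Lions, R.~Temam and S.~Wang, \emph{On the equations of the large-scale ocean}, Nonlinearity 5 (1992), 1007--1053.

\bibitem{LPR} C.~Lucas, M.~Petcu and A.~Rousseau, \emph{Quasi-hydrostatic primitive equations for ocean global circulation models}, Chin. Ann. Math. Ser. B 31 (2010), 939--952.

\bibitem{MHPA} J.~Marshall, C.~Hill, L.~Perelman and A.~Adcroft, \emph{Hydrostatic, quasi-hydrostatic, and nonhydrostatic ocean modeling}, J. Geophys. Res. 102 (1997), 5733--5752.

\bibitem{RS} G.~Raugel and G.R.~Sell, \emph{Navier--Stokes equations on thin 3D domains. I}, J. Amer. Math. Soc. 6 (1993), 503--568.

\bibitem{RSZR} D.P.~Rijnsdorp, P.B.~Smit, M.~Zijlema and A.J.H.M.~Reniers, \emph{Efficient non-hydrostatic modelling of 3D wave-induced currents using a subgrid approach}, Ocean Modelling 116 (2017), 118--133.

\bibitem{Shi} J.~Shi, F.~Shi, J.T.~Kirby et al., \emph{Pressure decimation and interpolation (PDI) method for a baroclinic non-hydrostatic model}, Ocean Modelling 96 (2015), 265--279.

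\bibitem{WB} A.A.~White and R.A.~Bromley, \emph{Dynamically consistent, quasi-hydrostatic equations for global models with a complete representation of the Coriolis force}, Q. J. R. Meteorol. Soc. 121 (1995), 399--418.

\bibitem{WHRS} A.A.~White, B.J.~Hoskins, I.~Roulstone and A.~Staniforth, \emph{Consistent approximate models of the global atmosphere: shallow, deep, hydrostatic, quasi-hydrostatic and non-hydrostatic}, Q. J. R. Meteorol. Soc. 131 (2005), 2081--2107.

\end{thebibliography}

\end{document}
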